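\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title[A counting proof of Sylow's theorem for skew braces]{A counting proof of Sylow's first theorem and Cauchy's theorem for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Truman's theorem that a finite skew brace has a subskew brace of each prime power order $ p^{r} $ dividing its order. The proof is an elementary count which does not assume the Sylow theorems for groups, and it shows that the number of these subskew braces is congruent to $ 1 $ modulo $ p $. We also give a short proof of Truman's analogue of Hall's theorem. As an application of the method we obtain a Sylow theorem for brace blocks.
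\end{abstract}

\maketitle

\section{Introduction}

Let $ G $ be a set carrying two group operations $ \cdot $ and $ \circ $, and write $ x^{-1} $ and $ \bar{x} $ for the respective inverses of an element $ x $. One calls $ (G,\cdot,\circ) $ a \textit{skew brace} if
\begin{equation} \label{eqn_brace}
x \circ (y \cdot z) = (x \circ y) \cdot x^{-1} \cdot (x \circ z) \mbox{ for all } x,y,z \in G.
\end{equation}
Taking $ x $ to be the identity of $ (G,\circ) $ shows that the two groups have the same identity element, which we denote by $ 1 $. We usually abbreviate $ x \cdot y $ to $ xy $. A \textit{subskew brace} is a subset of $ G $ that is a subgroup of both $ (G,\cdot) $ and $ (G,\circ) $.

The definition is due to Guarnieri and Vendramin \cite{GV17}, who extended the work of Rump \cite{Ru07} on the set-theoretic Yang--Baxter equation. Every group is a skew brace with two equal operations, and so one may ask which theorems about subgroups remain true for subskew braces. Under various additional hypotheses, Sylow's first theorem was extended by Caranti, Del Corso, Di Matteo, Ferrara, and Trombetti \cite{CDDFT25}, and Cauchy's theorem by these authors and by Damele and P\'{e}rez Calabuig \cite{DPC26}. Truman \cite[Theorem 2.1]{Tr26} removed all such hypotheses: every skew brace of order $ p^{e}m $, with $ p $ prime and $ p \nmid m $, has a subskew brace of order $ p^{e} $.

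Truman's proof applies Sylow theory to three groups: $ (G,\cdot) $, $ (G,\circ) $, and a subgroup of the holomorph of $ (G,\cdot) $. He reaches the smaller powers of $ p $ through the left nilpotency of skew braces of prime power order. Ballester-Bolinches, P\'{e}rez-Altarriba, and P\'{e}rez-Calabuig \cite{BPP26} give a shorter derivation, in which they view $ (G,\cdot) \rtimes (G,\circ) $ as a trifactorised group and invoke the theorem on Sylow subgroups of a product of two subgroups \cite[Satz VI.4.6]{Hu67}. For Cauchy's theorem they also use the determination of the finite skew braces with no proper nonzero subskew brace. Building on Truman's work, Ferrara and Trombetti \cite{FT26} have obtained an analogue of Sylow's third theorem. We know their paper only through the account in \cite[Section 1]{CP26}, and we claim no novelty for the congruence below in the case of order $ p^{e} $.

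The purpose of this note is to prove Truman's theorem directly from the definitions, for all powers of $ p $ at once, using no Sylow theory and no semidirect product. Our tool, Lemma \ref{lem_count}, is a form of Wielandt's argument with translates of subsets \cite{Wi59}. It is well known that this argument, combined with a comparison with the cyclic group (see \cite{Ga67}), yields Frobenius's congruence \cite{Fr95} for the number of subgroups of order $ p^{r} $ in a finite group. Our observation is that in a skew brace the argument can be run twice in succession: the subgroups that it produces for $ \cdot $ form a family to which it applies again for $ \circ $.

\section{Translates and $ \gamma $-functions, and main results} \label{sec_main}

For an element $ x $ of a skew brace $ (G,\cdot,\circ) $, define a bijection $ \gamma_{x} : G \rightarrow G $ by $ \gamma_{x}(y) = x^{-1}(x \circ y) $. Multiplying \eqref{eqn_brace} on the left by $ x^{-1} $ gives $ \gamma_{x}(yz) = \gamma_{x}(y)\gamma_{x}(z) $. Thus
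\begin{equation} \label{eqn_gamma}
x \circ y = x\gamma_{x}(y), \mbox{ where } \gamma_{x} \in \Aut(G,\cdot).
\end{equation}
We need nothing further from the theory of skew braces.

Let us say that a family $ X $ of subsets of a group is \textit{saturated} if every member of $ X $ contains $ 1 $, and $ s^{-1}S \in X $ whenever $ S \in X $ and $ s \in S $.

\begin{lemma} \label{lem_count}
Let $ p $ be a prime number, and let $ X $ be a saturated family of subsets of size $ p^{r} $ in a finite group. Then the number of members of $ X $ that are subgroups is congruent to $ |X| $ modulo $ p $.
\end{lemma}
\begin{proof}
Call two members of $ X $ equivalent if one is a left translate of the other. A translate $ gS $ contains $ 1 $ exactly when $ g^{-1} \in S $, so the class of $ S \in X $ is $ \{ s^{-1}S \mid s \in S \} $. Let $ H $ be the subgroup $ \{ g \mid gS = S \} $. Then $ S $ is a union of cosets $ Hs $, and $ s^{-1}S = t^{-1}S $ if and only if $ Hs = Ht $. The class of $ S $ therefore has size $ p^{r}/|H| $, which is either $ 1 $ or a multiple of $ p $. It has size $ 1 $ exactly when $ s^{-1}S = S $ for all $ s \in S $, that is, when $ S $ is a subgroup. Summing the sizes of the classes gives the result.
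\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm_main}
Let $ (G,\cdot,\circ) $ be a finite skew brace, and let $ p^{r} $ be a power of a prime $ p $ that divides $ |G| $. Then the number of subskew braces of order $ p^{r} $ is congruent to $ 1 $ modulo $ p $. In particular, there is at least one.
\end{theorem}
\begin{proof}
Let $ X_{0} $ be the family of all subsets of $ G $ of size $ p^{r} $ that contain $ 1 $. Let $ X_{1} $ consist of the members of $ X_{0} $ that are subgroups of $ (G,\cdot) $, and let $ X_{2} $ consist of the members of $ X_{1} $ that are also subgroups of $ (G,\circ) $. We must show that $ |X_{2}| \equiv 1 \pmod{p} $.

The family $ X_{0} $ is saturated in $ (G,\cdot) $, so $ |X_{1}| \equiv |X_{0}| \pmod{p} $ by Lemma \ref{lem_count}. The number $ |X_{0}| $ depends only on $ |G| $ and $ p^{r} $, so the same reasoning in a cyclic group of order $ |G| $, which has exactly one subgroup of order $ p^{r} $, gives $ |X_{0}| \equiv 1 \pmod{p} $.

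The family $ X_{1} $ is saturated in $ (G,\circ) $. Indeed, if $ S \in X_{1} $ and $ s \in S $, then by \eqref{eqn_gamma} the set $ \bar{s} \circ S = \bar{s}\,\gamma_{\bar{s}}(S) $ is a coset of the subgroup $ \gamma_{\bar{s}}(S) \in X_{1} $. It contains $ \bar{s} \circ s = 1 $, so it is equal to that subgroup. Applying Lemma \ref{lem_count} in $ (G,\circ) $, we conclude that
\[ |X_{2}| \equiv |X_{1}| \equiv |X_{0}| \equiv 1 \pmod{p}. \qedhere \]
\end{proof}

The existence statement is \cite[Corollary 2.2]{Tr26}. It includes the analogues of Sylow's first theorem and of Cauchy's theorem \cite[Theorem 2.1 and Corollary 2.3]{Tr26}.

\begin{corollary} \label{cor_Sylow}
Every skew brace of order $ p^{e}m $, with $ p $ prime and $ p \nmid m $, has a subskew brace of order $ p^{e} $. If $ e \geq 1 $ then it also has a subskew brace of order $ p $.
\end{corollary}

In a finite group the Sylow $ p $-subgroups are mutually isomorphic, and their number divides the order of the group. Neither statement can be added to Theorem \ref{thm_main}.

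\begin{example}
Let $ A $ be the simple group of order $ 168 $. It has $ 21 $ involutions, all conjugate, and $ 21 $ Sylow $ 2 $-subgroups, each dihedral of order $ 8 $ and so containing five involutions. Hence a fixed involution $ t $ lies in exactly five Sylow $ 2 $-subgroups, one of which is its centraliser. Let $ (G,\cdot) $ be the direct product $ A \times \Z_{2} $, and let $ (G,\circ) $ be the semidirect product given by
\[ (a,i) \circ (b,j) = (at^{i}bt^{-i}, i+j). \]
This operation has the form \eqref{eqn_gamma}, so $ (G,\cdot,\circ) $ is a skew brace. The subgroups of $ (G,\cdot) $ of order $ 16 $ are the sets $ P \times \Z_{2} $ with $ P $ a Sylow $ 2 $-subgroup of $ A $. Such a set is closed under $ \circ $ if and only if $ t $ normalises $ P $, or equivalently $ t \in P $. Thus $ G $ has five subskew braces of order $ 16 $, although $ 5 $ does not divide $ |G| = 336 $. The two operations agree on exactly one of the five, so they are not all isomorphic.
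\end{example}

We end this section with Truman's analogue of Hall's theorem \cite[Theorem 2.8]{Tr26}. Here there is no single prime modulo which to count, but we can still exploit the fact that $ \circ $-translations carry cosets in $ (G,\cdot) $ to cosets. For a set of primes $ \pi $, a \textit{Hall $ \pi $-subgroup} is a subgroup whose order involves only primes in $ \pi $ and whose index involves none. We use Hall's theorem \cite{Ha28}: in a finite soluble group, Hall $ \pi $-subgroups exist, any two are conjugate, and every $ \pi $-subgroup lies in one of them. It follows that if a finite soluble group acts transitively on a set whose size has no prime factor in $ \pi $, then each of its $ \pi $-subgroups fixes a point. Indeed, a Hall $ \pi $-subgroup of a point stabiliser is then a Hall $ \pi $-subgroup of the whole group, and every $ \pi $-subgroup lies in a conjugate of it.

\begin{theorem} \label{thm_Hall}
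Let $ \pi $ be a set of primes, and let $ (G,\cdot,\circ) $ be a finite skew brace both of whose groups are soluble. Then some subset of $ G $ is a Hall $ \pi $-subgroup of both $ (G,\cdot) $ and $ (G,\circ) $.
\end{theorem}
\begin{proof}
Choose Hall $ \pi $-subgroups $ P $ of $ (G,\cdot) $ and $ Q $ of $ (G,\circ) $. By conjugacy, the set of all left cosets of all Hall $ \pi $-subgroups of $ (G,\cdot) $ is $ \Omega = \{ aPb \mid a,b \in G \} $. Its size is $ [G:P]\,[G:\Norm_{(G,\cdot)}(P)] $, which has no prime factor in $ \pi $.

The permutations $ y \mapsto ayb^{-1} $ of $ G $ form a group $ N $, which is a quotient of $ (G,\cdot) \times (G,\cdot) $ and acts transitively on $ \Omega $. The permutations $ y \mapsto x \circ y $ form a group $ M \cong (G,\circ) $. By \eqref{eqn_gamma} each element of $ M $ is an automorphism of $ (G,\cdot) $ followed by an element of $ N $, so $ M $ normalises $ N $ and preserves $ \Omega $. Hence $ NM $ is a soluble group acting transitively on $ \Omega $, and the copy of $ Q $ in $ M $ fixes some $ S \in \Omega $.

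Take $ s \in S $. Then $ Q \circ s \subseteq S $, with equality because $ |Q| = |P| = |S| $. So the Hall $ \pi $-subgroup $ \bar{s} \circ Q \circ s $ of $ (G,\circ) $ equals $ \bar{s} \circ S $. This is a member of $ \Omega $ containing $ 1 $, and is therefore a Hall $ \pi $-subgroup of $ (G,\cdot) $.
\end{proof}

The last step, from the coset $ Q \circ s $ to a conjugate of $ Q $, is also the last step of the proofs in \cite{Tr26}.

\section{An application: a Sylow theorem for brace blocks}

A \textit{brace block}, in the sense of Koch \cite{Ko22}, is a set $ G $ with a family of group operations such that every ordered pair of them makes $ G $ into a skew brace. If $ G $ is finite then Corollary \ref{cor_Sylow} provides a common Sylow $ p $-subgroup for any two of the operations. By repeating the argument of Section \ref{sec_main} we obtain one that is common to all of them. Only half of the skew brace relations are needed.

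\begin{proposition} \label{prop_block}
Let $ \circ_{1}, \ldots, \circ_{k} $ be group operations on a finite set $ G $ such that $ (G,\circ_{i},\circ_{j}) $ is a skew brace whenever $ i < j $, and let $ p^{r} $ be a power of a prime $ p $ that divides $ |G| $. Then the number of subsets of size $ p^{r} $ that are subgroups for all $ k $ operations is congruent to $ 1 $ modulo $ p $.
\end{proposition}
\begin{proof}
The operations share an identity element $ 1 $. Let $ X_{0} $ be the family of subsets of size $ p^{r} $ containing $ 1 $, and for $ 1 \leq j \leq k $ let $ X_{j} $ consist of the members of $ X_{j-1} $ that are subgroups of $ (G,\circ_{j}) $. Suppose that $ S \in X_{j-1} $ and $ s \in S $, and write $ \bar{s} $ for the inverse of $ s $ in $ (G,\circ_{j}) $. For each $ i < j $, the last paragraph of the proof of Theorem \ref{thm_main}, applied to $ (G,\circ_{i},\circ_{j}) $, shows that $ \bar{s} \circ_{j} S $ is a subgroup of $ (G,\circ_{i}) $. Hence $ X_{j-1} $ is saturated in $ (G,\circ_{j}) $, and Lemma \ref{lem_count} gives $ |X_{j}| \equiv |X_{j-1}| \pmod{p} $. Therefore $ |X_{k}| \equiv |X_{0}| \equiv 1 \pmod{p} $.
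\end{proof}

A finite set admits only finitely many binary operations, so Proposition \ref{prop_block} applies to every brace block on a finite set $ G $. Thus for each prime power dividing $ |G| $, the groups in the block have a common subgroup of that order.

\begin{thebibliography}{99}

\bibitem{BPP26}
A.~Ballester-Bolinches, P.~P\'{e}rez-Altarriba, and V.~P\'{e}rez-Calabuig.
On finite trifactorised groups and Sylow and Hall theorems for skew braces.
arXiv:2606.24977, 2026.

\bibitem{CP26}
S.~Camp-Mora and P.~P\'{e}rez-Altarriba.
Carter-like theorems for skew braces.
arXiv:2609.39430, 2026.

\bibitem{CDDFT25}
A.~Caranti, I.~Del Corso, M.~Di Matteo, M.~Ferrara, and M.~Trombetti.
On the Sylow theorem for skew braces.
arXiv:2506.00940, 2025.

\bibitem{DPC26}
M.~Damele and V.~P\'{e}rez Calabuig.
On a Cauchy theorem for finite skew braces.
arXiv:2602.22080, 2026.

\bibitem{FT26}
M.~Ferrara and M.~Trombetti.
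Preprint on the Schur--Zassenhaus theorem and Sylow's third theorem for finite skew braces, 2026. Cited after \cite{CP26}.

\bibitem{Fr95}
G.~Frobenius.
Verallgemeinerung des Sylow'schen Satzes.
\textit{Sitzungsber. Preuss. Akad. Wiss. Berlin}, 981--993, 1895.

\bibitem{Ga67}
P.~X.~Gallagher.
On the $p$-subgroups of a finite group.
\textit{Arch. Math.}, 18:469, 1967.

\bibitem{GV17}
L.~Guarnieri and L.~Vendramin.
Skew braces and the Yang--Baxter equation.
\textit{Math. Comp.}, 86:2519--2534, 2017.

\bibitem{Ha28}
P.~Hall.
A note on soluble groups.
\textit{J. London Math. Soc.}, 3:98--105, 1928.

\bibitem{Hu67}
B.~Huppert.
\textit{Endliche Gruppen I}.
Springer-Verlag, Berlin, 1967.

\bibitem{Ko22}
A.~Koch.
Abelian maps, brace blocks, and solutions to the Yang--Baxter equation.
\textit{J. Pure Appl. Algebra}, 226:107047, 2022.

\bibitem{Ru07}
W.~Rump.
Braces, radical rings, and the quantum Yang--Baxter equation.
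\textit{J. Algebra}, 307:153--170, 2007.

\bibitem{Tr26}
P.~J.~Truman.
Analogues of Sylow's first theorem, Cauchy's theorem, and Hall's theorem for skew braces.
arXiv:2606.18414, 2026.

\bibitem{Wi59}
H.~Wielandt.
Ein Beweis f\"{u}r die Existenz der Sylowgruppen.
\textit{Arch. Math.}, 10:401--402, 1959.

\end{thebibliography}

\end{document}
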